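\documentclass[12pt]{article}
\usepackage{geometry,amssymb,amsmath,amsthm,ytableau,microtype}
\usepackage[square,numbers]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\mc}{\mathcal{C}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\ADA}{\mathsf{ADA}}
\newcommand{\DAA}{\mathsf{DAA}}
\newcommand{\DAD}{\mathsf{DAD}}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\SlT}{SlT}
\DeclareMathOperator{\slink}{slink}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\ID}{ID}
\numberwithin{equation}{section}

\begin{document}

\title{From restricted dual equivalence\\ to bases of quasisymmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

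\begin{abstract}
Roberts introduced three refinements of dual equivalence for which a union of classes is Schur positive as soon as its quasisymmetric generating function is symmetric. He conjectured that for the coarsest of them, restricted dual equivalence, the generating functions of the classes form a basis of the quasisymmetric functions. We prove this conjecture, and we prove the same statement for the other two refinements. Each basis is integral and indexed by compositions, and the Schur coefficients of a symmetric function are among its coordinates. Roberts' theorem becomes a special case of an expansion that holds for every union of classes, symmetric or not. We also classify the restricted dual equivalence classes up to isomorphism by a new family of tableaux. The main tool is the decomposition into Demazure crystals of a crystal tensored with a highest weight element.
\end{abstract}

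\section{Introduction}

Many symmetric functions arise as positive sums of the fundamental quasisymmetric functions $F_\alpha$ of Gessel \citep{Gessel84}, when what one wants is their Schur expansion. One way to proceed is to gather the fundamental terms into larger pieces that force Schur positivity. Roberts \citep{Roberts} defined three equivalence relations $\equiv^0,\equiv^1,\equiv^2$ on standard Young tableaux for this purpose. His main theorem says that if a disjoint union of $\equiv^k$ classes has a symmetric generating function, then the coefficient of the Schur function $s_\lambda$ is the multiplicity of the superstandard tableau $U_\lambda$ in the union.

Roberts also showed that the set $\{f^{(k)}\}$ of generating functions of single classes spans the quasisymmetric functions, and he left open how to index it. He conjectured that $\{f^{(2)}\}$ is a basis and verified this through degree 11 \citep[Conj.~2.20]{Roberts}. There are more classes than compositions, so the conjecture requires classes of different shapes to have exactly the same generating function.

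In this paper we prove the conjecture, extend it to all three relations, and remove the hypothesis of symmetry from the main theorem. Write $\beta(T)$ for the descent composition of $T$. Order the compositions of $n$ first by number of parts and then lexicographically, and call $T$ a \emph{leader} if $\beta(T)$ is as small as possible in the class of $T$.

\begin{thm}\label{main}
Let $k\in\{0,1,2\}$.
\begin{enumerate}
\item Each $\equiv^k$ class has exactly one leader. The generating function of the class depends only on the descent composition $\alpha$ of its leader, and every composition occurs. The resulting functions $f^{(k)}_\alpha$ form a $\mathbb Z$-basis of the ring of quasisymmetric functions.
\item If $\mc$ is any disjoint union of $\equiv^k$ classes in $\SYT(n)$, then
\[
\sum_{T\in\mc}F_{\beta(T)}=\sum_{\alpha\vDash n}a_\alpha f^{(k)}_\alpha ,
\]
where $a_\alpha$ counts the leaders in $\mc$ with descent composition $\alpha$. For a partition $\lambda$, the coefficient $a_\lambda$ is the multiplicity of $U_\lambda$ in $\mc$.
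\item In any symmetric function $f$, the coefficient of $f^{(k)}_\lambda$ equals the coefficient of $s_\lambda$. Moreover, $f$ is Schur positive if and only if all of its coordinates in the basis $\{f^{(k)}_\alpha\}$ are nonnegative integers.
\end{enumerate}
\end{thm}

\noindent
Parts 2 and 3 together contain Roberts' theorem. All three bases are explicit. For $k=0,1$ they are given in (\ref{f01}). For $k=2$, which is the substantial case, we introduce in Definition~\ref{slanted} the set $\SlT(\alpha)$ of \emph{slanted tableaux}. These are fillings of a composition diagram whose rows begin in consecutive columns.

\begin{thm}\label{model}
Let $\mc$ be an $\equiv^2$ class of permutations or of tableaux whose leader has descent composition $\alpha$. There is a descent-preserving bijection $\mc\to\SlT(\alpha)$ under which each nontrivial move $d_i^R$ becomes a Knuth relation in positions $i-1,i,i+1$ of the column word. In particular,
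\[
f^{(2)}_\alpha=\sum_{\tau\in\SlT(\alpha)}F_{\beta(\tau)},
\]
and any two classes with the same $\alpha$ are isomorphic as edge-labeled graphs.
\end{thm}

Roberts' proof rests on the formula of Egge, Loehr and Warrington \citep{ELW}, which was later revisited by Garsia and Remmel \citep{GR} and by Gessel \citep{Gessel19}. Orellana, Saliola, Schilling and Zabrocki \citep{OSSZ} gave a different signed formula for the Schur coefficients. Closer to our setting are the crystal skeletons of Maas-Gari\'epy \citep{MG}. Brauner, Daugherty, Mason and Schilling \citep{BDMS} recently tiled these by pieces whose characters are the Young quasisymmetric Schur functions. The classes studied here are finer than those that generate the quasisymmetric Schur functions of \citep{HLMvW}; see \citep[Thm.~3.7]{Roberts}. To our knowledge, the conjecture has remained open.

Our proof for $k=2$ uses a theorem of Lakshmibai, Littelmann and Magyar \citep{LLM} and of Joseph \citep{Joseph}. It implies that if we delete the first edge from some of the strings of a crystal, according to their color, then the remaining components are Demazure crystals with shifted weights. We attach such a component to each permutation by a greedy procedure, and we show that it is a complete invariant of $\equiv^2$.

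The paper has the following plan. Section~\ref{relations} recalls the three relations and treats $k=0,1$. Section~\ref{crystals} develops the tools that we need from crystals. Section~\ref{classes} classifies the $\equiv^2$ classes and proves Theorems~\ref{main} and~\ref{model}. Section~\ref{applications} gives applications to key polynomials, products and coproducts.

\section{The equivalence relations}\label{relations}

\subsection{Preliminaries}

Diagrams are drawn in French notation, and tableaux are identified with their row reading words. For $\pi\in S_n$, let $\ID(\pi)$ be the set of $i$ such that $i+1$ lies to the left of $i$. We call the elements of $\ID(\pi)$ \emph{descents} and the other elements of $[n-1]$ \emph{ascents}. The descents cut $[n]$ into intervals called \emph{runs}, whose sizes form the composition $\beta(\pi)$. The \emph{standardization} $\std(w)$ of a word numbers its letters in increasing order, breaking ties from left to right. If $x^w=x_{w_1}\cdots x_{w_n}$, then
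\begin{equation}\label{F words}
F_{\beta(\pi)}=\sum_{\std(w)=\pi}x^w
\qquad\text{and}\qquad
s_\lambda=\sum_{T\in\SYT(\lambda)}F_{\beta(T)}.
\end{equation}
The superstandard tableau $U_\lambda$ is the tableau of shape $\lambda$ whose runs are its rows. The \emph{Knuth relations} are $zxy\leftrightarrow xzy$ for $x\le y<z$ and $yxz\leftrightarrow yzx$ for $x<y\le z$. At most one of them applies to a given word of length three.

The elementary dual equivalence $d_i$ of Haiman \citep{Haiman} fixes $\pi$ if $i$ lies between $i-1$ and $i+1$. Otherwise it exchanges the outer two of these three letters. For $2\le i\le n-2$, the \emph{restricted} move $d_i^R$ agrees with $d_i$ unless $i+1\in\ID(\pi)\cap\ID(d_i\pi)$, in which case it fixes $\pi$. These moves generate $\equiv^2$, both on permutations and on tableaux.

The \emph{pattern} of $\pi$ at $i-1,i,i+1$ records these three numbers as ascents $\mathsf A$ or descents $\mathsf D$. Writing $1,2,3,4$ for the letters $i-1,\dots,i+2$, the nontrivial restricted moves are
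\begin{equation}\label{moves}
\begin{array}{ll}
\ADA\leftrightarrow\DAA: & 1324\leftrightarrow2314,\quad 1342\leftrightarrow2341,\quad 3124\leftrightarrow2134,\\[2pt]
\ADA\leftrightarrow\DAD: & 3142\leftrightarrow2143,\quad 3412\leftrightarrow2413.
\end{array}
\end{equation}
Every permutation in $S_4$ with pattern $\ADA$ or $\DAA$ appears in this list. The two moves in the second line are also effected by $d_{i+1}$.

\subsection{The classes of $\equiv^0$ and $\equiv^1$}

\begin{dfn}[{\citep[Defs.~2.3 and 2.5]{Roberts}}]\label{slink}
Let $T\in\SYT(\lambda)$ with $T\ne U_\lambda$, and put $\beta=\beta(T)$. Let $j$ be least such that the first $j$ runs of $T$ do not form a superstandard tableau, and let $\eta$ be their shape. Let $i$ be least such that $\eta_{i+1}\le\beta_j+i-j$. Then $i<j$, and we call $(i,j)$ the \emph{indices} of $T$.
\begin{itemize}
\item To form $\slink(T)$, take the cells of runs $j-1$ and $j$ that lie below row $j$. Give the first $\beta_j-1$ of them in reading order to run $j-1$, and give the rest to run $j$.
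\item To form $T^*=\slink_*(T)$, take the cells of runs $i$ and $j$ that lie in row $i$. Give the first $\beta_j+i-j$ of them to run $i$, and give the rest to run $j$.
\end{itemize}
Both maps fix $U_\lambda$. The relations $\equiv^0$ and $\equiv^1$ are generated by $\slink_*$ and $\slink$, respectively.
\end{dfn}

\noindent
Roberts describes $\slink_*$ using all rows below row $j$, but by his Lemma~2.6 only row $i$ is affected. For $a<b$, let $r_{a,b}$ replace the entries $(\beta_a,\beta_b)$ of a sequence by $(\beta_b+a-b,\beta_a+b-a)$. Thus $r_{a,b}$ exchanges the numbers $\beta_a-a$ and $\beta_b-b$.

\begin{lem}[{\citep[Lemmas~2.4, 2.6, 2.8, Prop.~2.7, Thm.~2.13]{Roberts}}]\label{slink facts}
The relation $\equiv^0$ refines $\equiv^1$, and $\equiv^1$ refines $\equiv^2$. If $T$ has indices $(i,j)$, then the following hold.
\begin{enumerate}
\item $\beta(\slink(T))=r_{j-1,j}\,\beta(T)$ and $\beta(T^*)=r_{i,j}\,\beta(T)$.
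\item $T^*$ has indices $(i,j)$, $T^{**}=T$, and $\slink(T^*)=\slink(T)^*$.
\item If $i=j-1$, then $\slink(T)=T^*$. Otherwise $\slink(T)$ has indices $(i,j-1)$.
\end{enumerate}
\end{lem}

For a partition $\lambda$, put $f^{(0)}_\lambda=f^{(1)}_\lambda=F_\lambda$. For any other composition $\alpha$, let $j=j(\alpha)$ be least with $\alpha_j>\alpha_{j-1}$, and let $i=i(\alpha)$ be least with $\alpha_i-i\le\alpha_j-j$. Put $\alpha^*=r_{i,j}\alpha$ and
\begin{equation}\label{f01}
f^{(0)}_\alpha=\sum_{\beta\in\{\alpha,\alpha^*\}}F_\beta,\qquad
f^{(1)}_\alpha=\sum_{\beta\in\{\alpha,\alpha^*\}}\ \sum_{m=0}^{j-i-1}F_{\beta^{[m]}},
\end{equation}
where $\beta^{[0]}=\beta$ and $\beta^{[m]}=r_{j-m,j-m+1}\beta^{[m-1]}$. The set $\{\alpha,\alpha^*\}$ has one element when $\alpha=\alpha^*$.

\begin{prop}\label{k01}
For $k=0,1$, every $\equiv^k$ class has a unique leader $T$, and its generating function is $f^{(k)}_{\beta(T)}$. If $\beta(T)$ is a partition $\lambda$, then $T=U_\lambda$.
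\end{prop}

\begin{proof}
By Lemma~\ref{slink facts}, each $U_\lambda$ is alone in its class. In any other class, choose $T$ with indices $(i,j)$ and $j$ as large as possible. Replacing $T$ by $T^*$ if necessary, we may assume that $\alpha=\beta(T)$ satisfies $\alpha_i-i\le\alpha_j-j$.

We first show that $\alpha$ determines $(i,j)$. The first $j-1$ runs are superstandard, so $\alpha_1\ge\dots\ge\alpha_{j-1}$. Since $\alpha_j>\alpha_i\ge\alpha_{j-1}$, we have $j=j(\alpha)$, and $\alpha$ is not a partition. If $i>1$, then the minimality of $i$ gives $\eta_i\ge\alpha_j+i-j$. Run $j$ is a horizontal strip, so $\eta_i\le\alpha_{i-1}$. Hence $\alpha_{i-1}-(i-1)>\alpha_j-j$, and $i=i(\alpha)$.

By Definition~\ref{slink}, $T^*=T$ exactly when $\alpha^*=\alpha$. Otherwise $\alpha^*$ first differs from $\alpha$ in position $i$, where it is larger. This settles $k=0$.

For $k=1$, put $T_m=\slink^m(T)$ for $0\le m\le j-i-1$. Then $T_m$ and $T_m^*=\slink^m(T^*)$ have indices $(i,j-m)$, and they coincide exactly when $\alpha=\alpha^*$. The set $L$ of all these tableaux is closed under $\slink$.

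Suppose that $\slink(V)\in L$. If $V$ has indices $(i,i+1)$, then $V=\slink(V)^*\in L$. Otherwise the second index $j'$ of $V$ is one more than that of $\slink(V)$, and $j'\le j$ by the choice of $T$. Some member of $L$ then has the same image and the same second index as $V$. These two data determine $V$: among the cells of runs $j'-1$ and $j'$ of $\slink(V)$ below row $j'$, the first $\beta_{j'}(\slink(V))-1$ form run $j'-1$ of $V$. So $V\in L$. Therefore $L$ is the whole class, and its generating function is $f^{(1)}_\alpha$.

Finally, if $\alpha^*\neq\alpha$, then $\beta(T_m^*)$ first differs from $\alpha$ in position $i$, where it is larger. For $m\ge1$, the composition $\beta(T_m)$ agrees with $\alpha$ before position $j-m$. There it equals $\alpha_j-m$, which exceeds $\alpha_{j-m}$ because $\alpha_j-j\ge\alpha_i-i>\alpha_{j-m}-(j-m)$. So $T$ is the only leader.
\end{proof}

\section{Extending to Demazure crystals}\label{crystals}

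\subsection{Preliminaries}

Let $\sigma_i$ exchange positions $i$ and $i+1$, and put $\partial_i g=(x_ig-x_{i+1}\sigma_ig)/(x_i-x_{i+1})$. The \emph{key polynomial} of $\nu\in\mathbb N^N$ is $\kappa_\nu=x^\nu$ if $\nu$ is weakly decreasing, and $\kappa_\nu=\partial_i\kappa_{\sigma_i\nu}$ whenever $\nu_i\le\nu_{i+1}$.

We also use Kohnert's rule \citep{Kohnert,RS}. Start with $\nu_r$ left-justified cells in row $r$. A move drops the rightmost cell of a row into the highest empty position below it in its column. Then $\kappa_\nu$ is the generating function, by row sizes, of the diagrams that can be reached by such moves.

Write $\nu\setminus j$ for $\nu$ with entry $j$ deleted. Write $\nu[c]$ for $\nu$ with the first entry equal to $c$ lowered by one. We include proofs of the following elementary facts for completeness.

\begin{lem}\label{keys}
Let $\nu\in\mathbb N^N$.
\begin{enumerate}
\item The lexicographically least exponent in $\kappa_\nu$ is $\nu$. Hence key polynomials are linearly independent.
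\item If $\nu_1,\dots,\nu_j\ge m$, then $(x_1\cdots x_j)^m$ divides $\kappa_\nu$.
\item If $\nu_j\le\nu_i$ for all $i<j$, then the coefficient of $x_j^{\nu_j}$ in $\kappa_\nu$ is $\kappa_{\nu\setminus j}$, in the remaining variables.
\item The coefficient of $x_1^{\nu_1+1}$ in $\kappa_\nu$ is $\sum_c\kappa_{\nu[c]\setminus1}(x_2,\dots,x_N)$, where $c$ runs over the distinct entries of $\nu$ that exceed $\nu_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts 1 and 2 are immediate from Kohnert's rule. For the other two we use induction on the number of pairs $a<b$ with $\nu_a<\nu_b$.

\emph{Part 3.} This is clear if $\nu$ is weakly decreasing. Otherwise choose $i$ with $\nu_i<\nu_{i+1}$, and note that $i\ne j-1$. If $i\neq j$, then $\partial_i$ commutes with taking the coefficient, and induction applies. If $i=j$, put $m=\nu_j$ and use Part 2 to write $\kappa_{\sigma_j\nu}=(x_jx_{j+1})^mh$. Then $\kappa_\nu=(x_jx_{j+1})^m\partial_jh$, and $\partial_jh$ agrees with $\sigma_jh$ at $x_j=0$. So the coefficient we want is that of $x_{j+1}^m$ in $\kappa_{\sigma_j\nu}$, with $x_j$ renamed $x_{j+1}$. Induction applies again.

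\emph{Part 4.} Suppose that $\nu_i<\nu_{i+1}$ for some $i\ge2$. For each $c$, entry $i$ of $(\sigma_i\nu)[c]$ is at least entry $i+1$, and exchanging these two entries gives $\nu[c]$. So $\partial_i$ carries the formula for $\sigma_i\nu$ to the formula for $\nu$.

It remains to treat the case $\nu_2\ge\nu_3\ge\cdots$. Here the first Kohnert move must drop into row 1 the last cell of a row of some length $c>\nu_1$. A further move that adds nothing to row 1 can only fill the resulting hole from a higher row of length $c$. The coefficient is therefore the sum of $x^{\nu\setminus1}/x_r$ over all $r$ with $\nu_r>\nu_1$. By Kohnert's rule again, the terms with $\nu_r=c$ add up to $\kappa_{\nu[c]\setminus1}$.
\end{proof}

We use the usual crystal on words of a fixed length in a finite ordered alphabet; see \citep{BS}. Pair the letters $i+1$ with later letters $i$ as if they were opening and closing parentheses. Let $\varepsilon_i(w)$ be the number of unpaired letters $i+1$. The operator $\tf_i$ changes the rightmost unpaired $i$ to $i+1$, and its inverse $\te_i$ changes the leftmost unpaired $i+1$ to $i$. These operators respect Knuth equivalence, and they act on skew tableaux through their reading words. The highest weight of the connected crystal containing $w$ is the RSK shape of $w$.

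A connected crystal of highest weight $\lambda$ contains a \emph{Demazure crystal} for each rearrangement $\nu$ of $\lambda$. By Kashiwara \citep{Kashiwara}, it is connected, contains the highest weight element, and has generating function $\kappa_\nu$. It also has the \emph{string property}: it meets each $\tf_i$-string in nothing, in the first element alone, or in the whole string.

For weakly decreasing $\mu\in\mathbb N^N$, let $u_\mu=N^{\mu_N}\cdots2^{\mu_2}1^{\mu_1}$. The concatenation $wu_\mu$ is the element $u_\mu\otimes w$ in Kashiwara's convention.

\begin{thm}[{\citep[Prop.~12]{LLM}, \citep[Thm.~2.11]{Joseph}}]\label{excellent}
The set $\{wu_\mu: w\in[N]^n\}$ is a disjoint union of Demazure crystals.
\end{thm}

\subsection{Components and cores}

\begin{dfn}
The \emph{$\mu$-graph} on $[N]^n$ joins $w$ to $\tf_iw$ whenever $\tf_iw$ is defined and $\varepsilon_i(w)\ge\mu_i-\mu_{i+1}$. Its connected components are the \emph{$\mu$-components}. The \emph{blocks} are the maximal intervals of letters on which $\mu$ is constant.
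\end{dfn}

\noindent
The condition on $\varepsilon_i(w)$ says exactly that $\tf_i(wu_\mu)=(\tf_iw)u_\mu$. So Theorem~\ref{excellent} shows that each $\mu$-component $K$ satisfies
\begin{equation}\label{character}
x^\mu\sum_{w\in K}x^w=\kappa_\nu
\end{equation}
for some $\nu$, and that $\nu$ is a rearrangement of the RSK shape of $wu_\mu$ for every $w\in K$. We call $\nu$ the \emph{key} of $K$ and $\gamma=\nu-\mu$ its \emph{type}. By Lemma~\ref{keys}, $\gamma$ is the lexicographically least weight in $K$. All crystal edges inside a block belong to the $\mu$-graph. Hence (\ref{character}) is symmetric in the variables of each block, and $\gamma$ is weakly increasing on each block.

\begin{lem}\label{face}
Suppose that some word of the $\mu$-component $K$ avoids the letter $j$. Then the words of $K$ that avoid $j$ form a single $(\mu\setminus j)$-component in the alphabet without $j$. Its type is obtained from the type of $K$ by deleting a zero entry from the block of $j$.
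\end{lem}

\begin{proof}
Let $K'$ be the set of these words. We first show that $K'$ is a union of $(\mu\setminus j)$-components. Only an edge that changes a letter $j-1$ to $j+1$ needs attention. Put $p=\mu_{j-1}-\mu_j$ and $q=\mu_j-\mu_{j+1}$. Let such an edge start at $w$ and change the letter in position $z$. When $j+1$ is paired against $j-1$, at least $p+q$ letters $j+1$ are unpaired, and they all lie to the right of $z$.

Apply $\te_j$ until only the last $q$ letters $j+1$ remain. Each step is an edge of the $\mu$-graph. The subword on $j-1,j$ is now the old subword on $j-1,j+1$ with its last $q$ opening parentheses erased. So position $z$ still holds the rightmost unpaired $j-1$, and $\varepsilon_{j-1}\ge p$. We may therefore apply $\tf_{j-1}$, which changes position $z$ to $j$. Every $j$ now precedes every $j+1$, and there are $q$ of the latter. Repeated use of $\tf_j$ changes each $j$ to $j+1$ along edges of the $\mu$-graph. Thus the two ends of our edge lie in the same $\mu$-component.

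Next let $j_0$ be the first letter in the block of $j$. Since $K'$ is nonempty, Part 2 of Lemma~\ref{keys} gives $\nu_i\le\mu_j$ for some $i\le j$. Such an $i$ lies in the block of $j$ and has $\gamma_i=0$. Hence $\gamma_{j_0}=0$, and $\nu_{j_0}\le\nu_i$ for all $i<j_0$. By Part 3 of Lemma~\ref{keys} and symmetry within the block, $x^{\mu\setminus j}\sum_{w\in K'}x^w=\kappa_{\nu\setminus j_0}$ in the remaining variables. Each component of $K'$ contributes one key polynomial to the left side. By linear independence there is exactly one component, and its key is $\nu\setminus j_0$.
\end{proof}

Suppose now that the distinct entries of $\mu$ are those of $\rho=(\ell-1,\dots,1,0)$. Choose one letter from each of the $\ell$ blocks. The \emph{core} of a $\mu$-component is the set of its words that use only the chosen letters, with these letters renamed $1,\dots,\ell$. The choice does not matter, because repeated use of $\te_i$ or $\tf_i$ trades a letter for an unused neighbor in its block. Lemma~\ref{face} has three consequences.
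\begin{itemize}
\item The core is nonempty if and only if the type $\gamma$ has at most one nonzero entry in each block.
\item A nonempty core is a $\rho$-component. Its type lists the last entries of $\gamma$ in the blocks.
\item The core of the component of $w$ is unchanged if letters that do not occur in $w$ are deleted from the alphabet, provided that no block disappears.
\end{itemize}

For $J\subseteq[n-1]$, let $\mu^J_i$ be the number of elements of $J$ that are at least $i$. The blocks of $\mu^J$ end at the elements of $J\cup\{n\}$. The \emph{$J$-core} of $\pi\in S_n$ is the core of the $\mu^J$-component of $\pi$ in $[n]^n$. We call $J$ \emph{admissible} for $\pi$ if this core is nonempty. Note that removing an element from $J$ only adds edges to the graph.

\subsection{Column words}

Fix $\pi\in S_n$ and a weakly decreasing $\mu\in\mathbb N^n$. Let $\pi^{(j)}$ be the subword of letters that are at least $j$. We regard it as a word in the alphabet $[j,n]$, with $\mu$ restricted to that alphabet. Let $\nu^{(j)}$ and $\gamma^{(j)}$ be the key and the type of its component, both indexed by $[j,n]$.

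\begin{lem}\label{columns}
For each $j\in[n]$ there is a unique $c_j>\mu_j$ such that $\nu^{(j+1)}=\nu^{(j)}[c_j]\setminus j$, and the deleted entry equals $\mu_j$. The permutation $\pi$ is determined by its $\mu$-component together with its \emph{column word} $c_1\cdots c_n$.
\end{lem}

\begin{proof}
Let $K$ be the component of $\pi$, with key $\nu$ and type $\gamma$. Since $\gamma$ is the least weight in $K$, we have $\gamma_1\le1$. Consider the words of $K$ that contain exactly one letter 1. The operators $\te_i,\tf_i$ with $i\ge2$ do not move this letter. So these words split into pieces, each consisting of a component in the alphabet $[2,n]$ with a 1 inserted in a fixed position.

The key polynomials of the pieces add up to the coefficient of $x_1^{\mu_1+1}$ in $\kappa_\nu$. If $\gamma_1=1$, this coefficient is $\kappa_{\nu\setminus1}$ by Part 3 of Lemma~\ref{keys}, and we take $c_1=\nu_1$. If $\gamma_1=0$, it is given by Part 4. In either case it is a sum of distinct key polynomials of the required form. By linear independence, these are the key polynomials of the pieces. Hence $c_1$ determines the piece, and with it the position of 1 and the component of $\pi^{(2)}$. Induction finishes the proof.
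\end{proof}

\noindent
In particular, $\gamma^{(j)}$ is obtained from $(0,\gamma^{(j+1)})$ by raising one entry by one. It follows that
\begin{equation}\label{monotone}
\text{if $J$ is admissible for $\pi$, then $J\cap[j,n-1]$ is admissible for $\pi^{(j)}$.}
\end{equation}

The next lemma uses the realization of dual equivalence by crystal operators, which is due to Assaf \citep{Assaf}.

\begin{lem}\label{inside}
\begin{enumerate}
\item If $\mu_j=\mu_{j+1}$, then $j$ is a descent of $\pi$ if and only if $c_j\le c_{j+1}$.
\item If $\mu_{j-1}=\mu_j=\mu_{j+1}$ and $d_j\pi\ne\pi$, then $d_j\pi$ lies in the $\mu$-component of $\pi$. The two column words differ by a Knuth relation in positions $j-1,j,j+1$.
\end{enumerate}
\end{lem}

\begin{proof}
By jeu de taquin, $\pi u_\mu$ is Knuth equivalent to a unique skew tableau $R$ whose shape is a partition rotated by $180^\circ$; see \citep[App.~A.1]{Fulton}. Number its columns from the right. The entries of $R$ that are at least $j$ fill the rotated RSK shape of the corresponding subword of $\pi u_\mu$. This shape is a rearrangement of $\nu^{(j)}$. By Lemma~\ref{columns}, the letter $j$ therefore occurs in columns $1,\dots,\mu_j$ and in column $c_j$. Read the columns of $R$ from left to right, each in decreasing order.

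If $\mu_j=\mu_{j+1}$, then in each of the columns $1,\dots,\mu_j$ the letters $j+1$ and $j$ pair with each other. The remaining $j+1$ precedes the remaining $j$ exactly when $c_{j+1}\ge c_j$. Since $\varepsilon_j(R)=\varepsilon_j(\pi u_\mu)=\varepsilon_j(\pi)$, Part 1 follows.

For Part 2 we may assume that $j-1$ is an ascent and $j$ is a descent of $\pi$. The operator $\tf_j\tf_{j-1}\te_j\te_{j-1}$ sends the relative order $132$ of $j-1,j,j+1$ to $231$, and it sends $312$ to $213$. So it sends $\pi$ to $d_j\pi$, along edges inside a block. On $R$ it leaves columns $1,\dots,\mu_j$ alone and acts in the same way on the three remaining copies of $j-1,j,j+1$.

By Part 1, $c_{j-1}>c_j\le c_{j+1}$. If $c_{j+1}<c_{j-1}$, the three letters are read in the order $132$, so $c_{j-1}$ and $c_j$ are exchanged. Otherwise they are read in the order $312$, so $c_j$ and $c_{j+1}$ are exchanged. These are the two Knuth relations.
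\end{proof}

\begin{lem}\label{boundary}
Let $\mu=\mu^J$ and $p\in[n-1]$.
\begin{enumerate}
\item Suppose that $p$ is an ascent of $\pi$, that $p-1\in J$, and that $p\notin J$. Then replacing $p-1$ by $p$ in $J$ changes neither the core nor the column word of $\pi$.
\item Suppose that $p\in J$ and $\gamma^{(p)}_p=0$. Then $p$ is a descent of $\pi$ if and only if $c_p\le c_{p+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with an observation. Let $\mu$ and $\mu'$ differ on $[j_0,n]$ only in position $p\geq j_0$. Suppose that for each $j\in[j_0,p]$ some word avoiding $p$ lies in both the $\mu$-component and the $\mu'$-component of $\pi^{(j)}$. By Lemma~\ref{face}, the two keys of $\pi^{(j)}$ become equal as multisets when an entry $\mu_p$ is removed from the first and an entry $\mu'_p$ from the second. For $j>p$ the two keys coincide. Now $c_j$ is found by comparing the multisets $\nu^{(j)}$ and $\nu^{(j+1)}\cup\{\mu_j\}$. Hence $c_j$ is the same for $\mu$ and $\mu'$ whenever $j\ge j_0$.

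In Part 1, the two sequences differ only in position $p$. For $j\le p$ we have $\varepsilon_p(\pi^{(j)})=1$, so $\tf_p\pi^{(j)}$ is adjacent to $\pi^{(j)}$ in both graphs. It avoids $p$, so the observation shows that the column words agree. Both cores can be computed from $\tf_p\pi$ in the alphabet without $p$, so they agree as well.

In Part 2, take $\mu'=\mu^{J\setminus\{p\}}$ and $j_0=p$. The $\mu$-component of $\pi^{(p)}$ contains a word of weight $\gamma^{(p)}$. This word avoids $p$ and also lies in the $\mu'$-component. So $c_p$ and $c_{p+1}$ are the same for $\mu'$, and Part 1 of Lemma~\ref{inside} applies.
\end{proof}

\section{The classes of $\equiv^2$}\label{classes}

\subsection{Slanted tableaux}

\begin{dfn}\label{slanted}
The \emph{slanted diagram} of $\alpha=(\alpha_1,\dots,\alpha_\ell)$ has the cells of row $r$ in columns $\ell-r+1,\dots,\ell-r+\alpha_r$. A cell is \emph{removable} if it is the rightmost cell of its row, its column is at least $\ell$, and no lower row ends in that column. Removing such a cell leaves a slanted diagram. Only the bottom row can become empty, and in that case it is discarded and $\ell$ drops by one.

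A \emph{slanted tableau} $\tau\in\SlT(\alpha)$ is formed by removing all of the cells one at a time and writing $j$ in the $j$th cell removed. Its \emph{column word} is $c_1\cdots c_n$, where $c_j$ is the column of $j$. The leftmost entry of a row is called a \emph{head}. A number $j<n$ is a \emph{descent} of $\tau$ if $j$ is a head or $c_j\le c_{j+1}$. The descents determine a composition $\beta(\tau)$.
\end{dfn}

\noindent
This definition is analogous to the description of composition tableaux by saturated chains in \citep{BLvW}. Figure~\ref{example} gives an example. A slanted tableau is determined by its shape and its column word. The rightmost cell of the bottom row is always removable, so any sequence of removals can be completed.

\begin{figure}[ht]
\ytableausetup{smalltableaux}
\[
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\ytableaushort{76,\none543,\none\none21}&
\ytableaushort{74,\none653,\none\none21}&
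\ytableaushort{73,\none654,\none\none21}&
\ytableaushort{76,\none542,\none\none31}&
\ytableaushort{74,\none652,\none\none31}
\end{array}
\]
\caption{The set $\SlT(2,3,2)$, which gives $f^{(2)}_{232}=F_{232}+F_{2221}+F_{2131}+F_{1222}+F_{12121}$. The column word of the first tableau is $4343221$.}\label{example}
\end{figure}

\begin{lem}\label{least}
The least composition $\beta(\tau)$ with $\tau\in\SlT(\alpha)$ is $\alpha$, and it is attained exactly once.
\end{lem}

\begin{proof}
The rows are emptied from bottom to top, so their heads satisfy $t_1<\dots<t_\ell=n$. Thus $\beta(\tau)$ has at least $\ell$ parts. If it has exactly $\ell$ parts, then its partial sums are the numbers $t_r$. The entries of the first $r$ rows are at most $t_r$, so $t_r\ge\alpha_1+\dots+\alpha_r$. Equality for all $r$ holds only for the tableau that removes the rows one after another. That tableau has descent composition $\alpha$.
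\end{proof}

\subsection{From permutations to slanted tableaux}

\begin{dfn}
For $\pi\in S_n$, build a set $J(\pi)$ as follows. Start with the empty set. For $j=n-1,\dots,1$ in turn, add $j$ precisely when the current set is not admissible for $\pi^{(j)}$. Let $K(\pi)$ be the $J(\pi)$-core of $\pi$.
\end{dfn}

\begin{lem}\label{greedy}
Let $J=J(\pi)$, and compute types and column words with respect to $\mu^J$.
\begin{enumerate}
\item Each $\gamma^{(j)}$ has exactly one nonzero entry in each block, and $J\subseteq\ID(\pi)$. In particular, $K(\pi)$ is a $\rho$-component whose type is a composition $\alpha$.
\item The column word of $\pi$ is that of a tableau $\tau(\pi)\in\SlT(\alpha)$. This tableau has heads $J\cup\{n\}$ and the same descents as $\pi$.
\item The pair $(K(\pi),\tau(\pi))$ determines $\pi$.
\item $K(\pi)$ depends only on $K(\pi^{(2)})$ and on the position of $1$ in $\pi$.
\end{enumerate}
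\end{lem}

\begin{proof}
\emph{Part 1.} We use downward induction on $j$, starting from $\gamma^{(n)}=(1)$. Let $J_0=J\cap[j+1,n-1]$, and first take $\mu=\mu^{J_0}$. The type of $\pi^{(j)}$ is obtained from $(0,\gamma^{(j+1)})$ by raising one entry. If that entry was nonzero, then $J_0$ is admissible, $j\notin J$, and we are done.

If that entry was zero, then some block has two nonzero entries, so $j\in J$. Moreover, $c_j=\mu_i+1$ for some $i\ge j$. Thus $c_j\le\mu_j+1=\mu_{j+1}+1\le c_{j+1}$, and $j$ is a descent by Lemma~\ref{inside}.

In this case now take $\mu=\mu^{J_0\cup\{j\}}$. Since $c_j>\mu_j>\mu_i$ for all $i>j$, the raised entry is either the one in position $j$ or a nonzero one. Suppose it were a nonzero one. A word of weight $\gamma^{(j)}$ in the component would then avoid $j$ and use one letter from each of the other blocks. It would also lie in the $\mu^{J_0}$-component, making $J_0$ admissible. This is a contradiction, so $\gamma^{(j)}=(1,\gamma^{(j+1)})$.

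\emph{Part 2.} The nonzero entries of $\gamma^{(j)}$ sit at the ends of the blocks. They form a composition with $\mu_j+1$ parts. The corresponding entries of $\nu^{(j)}$ are the columns in which the rows of its slanted diagram end. All other entries of $\nu^{(j)}$ are at most $\mu_j$, and so are less than $c_j$. Lemma~\ref{columns} therefore says that the step from $j$ to $j+1$ removes the removable cell in column $c_j$. A row is emptied exactly when $j\in J\cup\{n\}$. The descents agree by Part 1 when $j\in J$, and by Lemma~\ref{inside} when $j\notin J$.

\emph{Part 3.} The heads of $\tau(\pi)$ give $J$. Together with $K(\pi)$, they give the $\mu^J$-component of $\pi$. Now apply Lemma~\ref{columns}.

\emph{Part 4.} Let $J_0=J(\pi^{(2)})$ have $\ell$ blocks, and choose $v\in K(\pi^{(2)})$. Write $v$ using one letter from each block, and insert 1 in the position that it has in $\pi$. The resulting word $v^+$ lies in the component of $\pi$ for both $J_0$ and $J_0\cup\{1\}$. After we delete the unused letters, the two cores become those of $v^+$ in an alphabet of $\ell+1$ letters, with $\mu=(\ell-1,\ell-1,\ell-2,\dots,0)$ and $\mu=(\ell,\ell-1,\dots,0)$ respectively. These cores depend only on $v$ and the position of 1. Finally, $K(\pi)$ is the first of them if that one is nonempty, and the second otherwise.
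\end{proof}

\begin{prop}\label{invariant}
If $\pi'=d_i^R\pi\neq\pi$, then $K(\pi')=K(\pi)$. The column words of $\tau(\pi)$ and $\tau(\pi')$ differ by a Knuth relation in positions $i-1,i,i+1$.
\end{prop}

\begin{proof}
If $i\ge3$, the move acts on $\pi^{(2)}$ and leaves the letter 1 in place. By induction on $n$ and Part 4 of Lemma~\ref{greedy}, the cores agree. The shapes before and after the removal of 1 then agree, so $c_1$ is unchanged, and the claim follows.

Let $i=2$. By (\ref{moves}), we may assume that $\pi$ has pattern $\ADA$ at $1,2,3$. The two permutations have the same subword $\pi^{(4)}$. Put $J_0=J(\pi^{(4)})$. By Lemma~\ref{inside}, $\pi$ and $\pi'$ lie in the same $\mu^{J_0}$-component. Since $J(\pi)\subseteq\ID(\pi)$, the set $J(\pi)$ is either $J_0$ or $J_0\cup\{2\}$.

If $J(\pi)=J_0$, then $J_0$ is admissible for $\pi'$. So $J(\pi')=J_0$ by (\ref{monotone}), and Lemma~\ref{inside} gives the result.

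Suppose that $J(\pi)=J_0\cup\{2\}$. Then $J_0$ is not admissible for $\pi^{(2)}$, and hence not for $\pi$ or $\pi'$. Since 3 is an ascent of $\pi$, Lemma~\ref{boundary} lets us replace $J(\pi)$ by $J_0\cup\{3\}$ without changing the core or the column word of $\pi$. By Lemma~\ref{inside}, the $(J_0\cup\{3\})$-core of $\pi'$ is also $K(\pi)$, and the column word of $\pi'$ is the required one. If $3\in J(\pi')$, then $J(\pi')=J_0\cup\{3\}$ by (\ref{monotone}), and we are done.

Assume that $3\notin J(\pi')$. As 2 is an ascent of $\pi'$, also $2\notin J(\pi')$. So $J_0$ is admissible for $\pi'^{(2)}$, and $J(\pi')=J_0\cup\{1\}$. If $\pi'$ had pattern $\DAD$, then $\pi=d_3\pi'$ by (\ref{moves}). Lemma~\ref{inside} would then make $J_0$ admissible for $\pi^{(2)}$, which is false. Hence $\pi'$ has pattern $\DAA$. Applying Lemma~\ref{boundary} with $p=2$ and then $p=3$ replaces $J(\pi')$ by $J_0\cup\{3\}$ without changing the core or the column word of $\pi'$. This completes the proof.
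\end{proof}

\subsection{A complete invariant}

\begin{prop}\label{transitive}
Let $K$ be a core of the form $K(\pi)$, and let $\alpha$ be its type. The set $\mc$ of all permutations with this core is a single $\equiv^2$ class, and $\tau\colon\mc\to\SlT(\alpha)$ is a bijection.
\end{prop}

\begin{proof}
By Proposition~\ref{invariant}, $\mc$ is a union of classes. By Lemma~\ref{greedy}, $\tau$ is injective on $\mc$. We use induction on $n$, the case $n=1$ being trivial. Let $\alpha$ have $\ell$ parts, and let $E$ be the set of columns of its removable cells. For $c\in E$, let $\mc_c$ be the set of $\pi\in\mc$ such that 1 lies in column $c$ of $\tau(\pi)$.

Suppose that $\pi\in\mc_c$. Take all permutations of $[2,n]$ with core $K(\pi^{(2)})$, and insert 1 in the position that it has in $\pi$. By Part 4 of Lemma~\ref{greedy}, the results lie in $\mc$. By induction, they are connected by the moves $d_i^R$ with $i\ge3$, and their tableaux are all of the members of $\SlT(\alpha)$ with $c_1=c$. By injectivity, they exhaust $\mc_c$. So each nonempty $\mc_c$ is connected and has the required image.

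The column in which the bottom row ends belongs to $E$. It therefore suffices to prove the following claim. \emph{Let $c<c'$ be elements of $E$, one of which is the last column of the bottom row. If either of $\mc_c$ and $\mc_{c'}$ is nonempty, then some move $d_2^R$ joins them.}

We first check that each of the words
\[
P=(c',\,c,\,c'-1,\,c'-2)\qquad\text{and}\qquad Q=(c,\,c',\,c'-1,\,c'-2)
\]
begins the column word of a tableau in $\SlT(\alpha)$, and we find their patterns at $1,2,3$. A removal can be made in any column where some row ends, provided that the column is at least the current number of rows. A removal in column $x$ that does not empty the bottom row leaves a row ending in column $x-1$.
\begin{itemize}
\item If $c'\ge\ell+2$, all four columns are at least $\ell$, so both sequences of removals are possible. The entries in columns $c'$ and $c'-1$ that we have just listed are not heads. The patterns are $\ADA$ for $P$ and $\DAA$ for $Q$.
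\item Otherwise $c=\ell$ and $c'=\ell+1$, and the bottom row ends in one of these columns. In $P$, the second removal empties the bottom row. The third leaves a row ending in column $\ell-1$, which is now allowed. The pattern is $\ADA$. In $Q$, if the bottom row ends in column $\ell$, then the first removal empties it, and the pattern is $\DAA$. If it ends in column $\ell+1$, then the first removal leaves a higher row ending in column $\ell-1$, and the next two empty the bottom row. The pattern is $\DAD$.
\end{itemize}
The words $P$ and $Q$ differ by a Knuth relation in their first three positions.

If $\mc_{c'}$ is nonempty, it contains a permutation $\pi$ whose column word begins with $P$. Since $\pi$ has pattern $\ADA$, the move $d_2^R$ is nontrivial, and $d_2^R\pi\in\mc_c$ by Proposition~\ref{invariant}.

If $\mc_c$ is nonempty, it contains a permutation $\pi'$ whose column word begins with $Q$. By Proposition~\ref{invariant}, we need only show that $d_2^R\pi'\ne\pi'$. For the pattern $\DAA$ this follows from (\ref{moves}). In the remaining case, $J=J(\pi')$ contains 3 but not 1 or 2, and the key of the $\mu^J$-component begins with $(\ell-1,\ell-1,\ell+1)$. By Lemma~\ref{inside}, $\pi=d_2\pi'$ lies in this component, and its column word for $\mu^J$ begins with $(\ell+1,\ell,\ell,\ell-1)$. By Lemma~\ref{columns}, the first two steps both lower the third entry of the key. Thus $\gamma^{(3)}_3=0$ for $\pi$. Since $c_3>c_4$, Part 2 of Lemma~\ref{boundary} shows that 3 is an ascent of $\pi$. Hence $d_2^R\pi'=\pi$, and the claim is proved.
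\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{model}}]
A class of tableaux is a class of permutations, through reading words. By Propositions~\ref{invariant} and~\ref{transitive}, the classes of permutations are the fibers of $\pi\mapsto K(\pi)$. Each is mapped bijectively by $\tau$ onto $\SlT(\alpha)$, where $\alpha$ is the type of its core. Descents are preserved by Lemma~\ref{greedy}. By Lemma~\ref{least}, the class has a unique leader, and its descent composition is $\alpha$.

By (\ref{moves}), the nontrivial moves $d_i^R$ correspond to the elements with pattern $\ADA$ at $i-1,i,i+1$. By Proposition~\ref{invariant}, the other end of each move is given by the Knuth relation. So the edge-labeled graph depends only on $\alpha$.
\end{proof}

We refer to $\alpha$ as the \emph{type} of the class. It remains to see which types occur. For a composition $\alpha$ that sorts to $\lambda$, there is a unique semistandard tableau of shape $\lambda$ and content $\alpha$. Let $U_\alpha$ be its standardization. For a partition, this is the superstandard tableau.

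\begin{lem}\label{occur}
\begin{enumerate}
\item Let $\mc$ be an $\equiv^2$ class with core $K$ whose type has $\ell$ parts. If $w\in[\ell]^n$ and $\std(w)\in\mc$, then $w\in K$.
\item The $\equiv^2$ class of $U_\alpha$ has type $\alpha$, and $U_\alpha$ is its leader.
\item If the type of an $\equiv^2$ class of tableaux is a partition $\lambda$, then its leader is $U_\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Part 1.} The permutation $\pi=\std(w)$ has at most $\ell-1$ descents. So $\ID(\pi)=J(\pi)$, and the blocks are the runs of $\pi$. The letters of a run increase from left to right. Operators $\tf_i$ inside the blocks therefore turn every letter into the largest letter of its block. After renaming, the resulting word is $w$.

\emph{Part 2.} Let $\alpha$ have $\ell$ parts, and let $w$ be the reading word of the semistandard tableau above. A standard tableau with $\ell$ rows has at least $\ell$ runs, and $U_\alpha$ has at most $\ell$. So $\beta(U_\alpha)=\alpha$, and the type of the class has $\ell$ parts. By Part 1, the core is the $\rho$-component of $w$.

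In its connected crystal, $w$ is the only element of weight $\alpha$. It thus lies in the Demazure crystal with generating function $\kappa_\alpha$. No edge of the $\rho$-graph meets the first element of a string of its own color. By the string property, the whole core lies in this Demazure crystal. Its least weight is therefore $\alpha$.

\emph{Part 3.} The leader is $\std(w)$, where $w$ is the reading word of a semistandard tableau of content $\lambda$. By Part 1, $w$ lies in the core $K$. Since $\kappa_{\lambda+\rho}$ is a monomial, $K=\{w\}$. If $\varepsilon_i(w)>0$, then $\lambda_i\ge\lambda_{i+1}$ shows that some $i$ is unpaired, and so $\tf_iw\in K$. This is impossible. Hence $w$ is a highest weight word, and row $i$ of the tableau consists of letters $i$. Its standardization is $U_\lambda$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
By Proposition~\ref{k01} and Theorem~\ref{model}, each class has a unique leader, whose descent composition determines the generating function. By Lemma~\ref{occur}, $U_\alpha$ leads its $\equiv^2$ class. It therefore also leads its smaller $\equiv^0$ and $\equiv^1$ classes, so every composition occurs for every $k$. Since $f^{(k)}_\alpha$ is $F_\alpha$ plus a sum of functions $F_\beta$ with $\beta$ larger than $\alpha$, these functions form a $\mathbb Z$-basis. This proves Part 1.

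Summing over the classes in $\mc$ gives the expansion in Part 2. By Proposition~\ref{k01} and Lemma~\ref{occur}, the only leader whose descent composition is the partition $\lambda$ is $U_\lambda$.

For Part 3, apply Part 2 to $\mc=\SYT(\eta)$. By (\ref{F words}), all coordinates of $s_\eta$ are nonnegative integers, and the coefficient of $f^{(k)}_\lambda$ is $\delta_{\lambda\eta}$. Both assertions follow by linearity.
\end{proof}

\begin{remark}
On permutations, $\equiv^k$ acts on the RSK insertion tableau and fixes the recording tableau \citep[Sec.~2.3]{Roberts}. Taking insertion tableaux preserves descents. So Theorem~\ref{main} also holds for unions of classes of permutations, where $a_\lambda$ now counts the permutations with insertion tableau $U_\lambda$.
\end{remark}

\section{Extending to key polynomials and products}\label{applications}

The basis $\{f^{(2)}_\alpha\}$ differs from the quasisymmetric Schur basis. For example, $s_{222}=f^{(2)}_{222}+f^{(2)}_{1221}$, whereas $s_{222}$ is a single quasisymmetric Schur function. When $\alpha$ is strictly increasing, the tableaux in $\SlT(\alpha)$ are standard shifted tableaux, reflected and with their entries complemented; compare \citep[Prop.~4.8]{Roberts}. In general, the new basis is a quasisymmetric lift of the key polynomials, shifted by the staircase.

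\begin{prop}\label{key lift}
If $\alpha$ has $\ell$ parts and $\rho=(\ell-1,\dots,1,0)$, then
\[
f^{(2)}_\alpha(x_1,\dots,x_\ell)=x^{-\rho}\kappa_{\alpha+\rho}.
\]
\end{prop}

\begin{proof}
Let $\mc$ be a class of type $\alpha$ with core $K$. By (\ref{F words}), (\ref{character}) and Part 1 of Lemma~\ref{occur}, it suffices to show that $\pi=\std(w)$ lies in $\mc$ for every $w\in K$.

Since $\alpha$ has no zero entry, Lemma~\ref{face} shows that $w$ uses all $\ell$ letters. Let $t_1<\dots<t_\ell$ be the partial sums of its weight, and put $J=\{t_1,\dots,t_{\ell-1}\}$ and $\mu=\mu^J$. Then $\ID(\pi)\subseteq J$. As in the proof of Lemma~\ref{occur}, the $J$-core of $\pi$ is $K$.

In Lemma~\ref{columns}, the entry of the type in position $t_r$ drops to zero at some step $j\le t_r$ with $c_j=\mu_{t_r}+1$. Since $c_j>\mu_j$, the letter $j$ lies in the block of $t_r$. If $j<t_r$, then $c_j\le c_{j+1}$, and $j$ would be a descent outside $J$. So $j=t_r$, and each $\gamma^{(j)}$ has exactly one nonzero entry in each block.

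As in Lemma~\ref{greedy}, the column word of $\pi$ is then that of a tableau in $\SlT(\alpha)$ with heads $t_1,\dots,t_\ell$. The member of $\mc$ with this tableau has the same $\mu$-component and the same column word as $\pi$. By Lemma~\ref{columns}, it equals $\pi$.
\end{proof}

Since coordinates in the new basis count classes, we also obtain two positivity rules.

\begin{cor}
The product $s_\lambda f^{(2)}_\alpha$ is a nonnegative integer combination of the functions $f^{(2)}_\beta$. The coproduct of $f^{(2)}_\alpha$ is a nonnegative integer combination of the tensors $f^{(2)}_\beta\otimes f^{(2)}_\delta$. Consequently, the dual basis of the noncommutative symmetric functions has nonnegative integer structure constants.
\end{cor}

\begin{proof}
Let $\mc\subseteq S_n$ be a class of type $\alpha$. By (\ref{F words}), $s_\lambda f^{(2)}_\alpha$ is the generating function of the permutations $\pi=uv$ with $\std(u)\in\SYT(\lambda)$ and $\std(v)\in\mc$. We show that this set is a union of $\equiv^2$ classes.

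A nontrivial move $d_i^R$ exchanges two consecutive values. If they lie in different factors, neither standardization changes. If they lie in the same factor, then so do all of $i-1,i,i+1$, and that factor undergoes an elementary dual equivalence. This preserves $\SYT(\lambda)$. If the factor is $v$, then $i+2$ also lies in $v$, since otherwise $i+1$ would be a descent of both $\pi$ and $d_i\pi$. So the move on $\std(v)$ is a restricted one, and it preserves $\mc$. The coefficient of $f^{(2)}_\beta$ in the product is therefore the number of classes of type $\beta$ in this set.

The coproduct of $F_{\beta(\pi)}$ is the sum over $0\le m\le n$ of $F_{\beta(\pi|_{[1,m]})}\otimes F_{\beta(\std(\pi|_{[m+1,n]}))}$, where $\pi|_I$ is the subword of letters in $I$. Fix $m$ and the set of positions occupied by $[1,m]$. A restricted move on either subword is a restricted move on $\pi$ that preserves these positions. The pairs of subwords coming from $\mc$ thus form a union of products of $\equiv^2$ classes, and Theorem~\ref{model} applies to each factor.
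\end{proof}

\end{document}
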